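\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
\newcommand{\refcor}[1]{Corollary~\ref{Cor:#1}}
\newcommand{\refsec}[1]{Section~\ref{Sec:#1}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\lk}{\operatorname{lk}}

\title[Highly twisted Lorenz knots]{A short proof of the hyperbolicity criterion for highly twisted Lorenz knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
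De~Paiva and Purcell determined which Lorenz knots obtained from a torus knot by adding many full twists are hyperbolic. We give a shorter, self-contained proof that treats all the hyperbolic cases at once. It rests on two observations: the twisting circles can be drawn on a single disc, and each of them is a word of length at most two in the quotient $\ZZ/p*\ZZ/q$ of the torus knot group. The proof uses no results on braid index, no case analysis of annuli, and no earlier classification of twisted torus knots.
\end{abstract}

\maketitle

\section{Introduction}

The periodic orbits of the flow introduced by Lorenz~\cite{Lorenz} form knots and links, whose systematic study began with Birman and Williams~\cite{BirmanWilliams}. By a theorem of Birman and Kofman~\cite{BirmanKofman}, these Lorenz links coincide with the T-links, a family of closed positive braids recalled in \refsec{Braids}. One would like to read off from the parameters of a T-link whether it is hyperbolic.

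This is best understood for T-links obtained by adding full twists to a torus knot. These are Dehn fillings of a \emph{parent link}, made of the torus knot and one unknot for each twisting region. Lee settled the case of one twisting circle~\cite{Lee:Cable, Lee:Unknotted}. De~Paiva and Purcell treated many links with several circles in~\cite{dPP:Satellites}, and completed the classification in~\cite{dPP:Twisting}. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[de~Paiva and Purcell, Theorem~1.1 of \cite{dPP:Twisting}]\label{Thm:Main}
Let $p$ and $q$ be coprime integers with $1<q<p$, and let $a_1,\dots,a_n$ be integers with $1<a_1<\dots<a_n<p$. There is a constant $B$ such that, whenever $s_1,\dots,s_n\geq B$, the T-link
\[ T((a_1,a_1s_1),\dots,(a_n,a_ns_n),(p,q)) \]
is hyperbolic exactly when one of these conditions is satisfied:
\begin{itemize}
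\item[(a)] $a_n<q$;
\item[(b)] $a_n=q$ and $n>1$;
\item[(c)] some $a_i$ is greater than $q$ and not divisible by $q$.
\end{itemize}
\end{theorem}

We also recover their classification of the hyperbolic parent links \cite[Theorem~3.8]{dPP:Twisting}; this is \refcor{Parents}.

The proof in~\cite{dPP:Twisting} is assembled from several pieces. The case $n=1$ relies on Lee's two papers, while case (a) and the satellite cases are quoted from~\cite{dPP:Satellites}. In the remaining cases, essential tori are excluded using results on braid index due to Franks and Williams~\cite{FranksWilliams} and de~Paiva~\cite{dP:TwoTwists}, and three further lemmas exclude essential annuli. De~Paiva later studied augmentations of general positive braids with a full twist~\cite{dP:Augmented}. His theorem applies to our parent links when $a_n\leq q$. Its proof again uses braid index and an analysis of annuli, together with a theorem of Ito on essential tori. For further criteria on the geometric type of T-links, see~\cite{dP:Minimal}.

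We use none of these results. Instead we map the group of the torus knot onto $\langle x\mid x^p\rangle*\langle y\mid y^q\rangle$, where the circle around $a$ strands becomes $x^ay^a$. Unless $q$ divides $a$, this element has infinite order and is not a proper power. Infinite order shows that the parent link is not Seifert fibered, so annuli need not be examined. The absence of roots stops the circle from winding more than once around a solid torus that misses the torus knot. To handle several circles together, we draw all of them on one disc. We find that an essential torus cannot separate two circles that both enclose more than $q$ strands, and condition (c) comes from this.

Some steps follow earlier work. Cutting an essential torus with a twisting disc and counting the strands in each meridian is an idea found in \cite[Proposition~3.2]{dPP:Twisting} and in~\cite{dP:Augmented}. The companion tori in the non-hyperbolic cases are those of~\cite{Lee:Cable, dPP:Satellites}, and we exhibit them as in \cite[Section~5]{dPP:Twisting}. The free product above is the group of the base orbifold of the torus knot exterior. For other links in Seifert fibered spaces, hyperbolicity has been detected in the base orbifold by Cremaschi and Rodr\'iguez-Migueles~\cite{CRM}, among others.

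Beyond textbook facts on 3-manifolds and free products, we quote Thurston's hyperbolization and Dehn filling theorems, the fact that torus knots are not satellites, and the formula for the genus of a closed positive braid. Each is stated where it is needed. As in~\cite{dPP:Twisting}, the constant $B$ is not effective.

\section{A result on braids}\label{Sec:Braids}

This section fixes notation and proves the one braid move that we need. It is used only for the non-hyperbolic cases.

Write $\sigma_1,\dots,\sigma_{r-1}$ for the standard generators of the braid group $B_r$, and regard $B_r$ as the subgroup of $B_{r+1}$ on the leftmost $r$ strands. Put $\delta_r=\sigma_1\cdots\sigma_{r-1}$. The full twist $\delta_r^r$ is central in $B_r$, and
\begin{equation}\label{Eqn:Shift}
\delta_r\sigma_i=\sigma_{i+1}\delta_r \qquad (1\leq i\leq r-2).
\end{equation}
For $2\leq r_1<\dots<r_k$ and positive $t_1,\dots,t_k$, the closure of $\delta_{r_1}^{t_1}\cdots\delta_{r_k}^{t_k}\in B_{r_k}$ is the \emph{T-link} $T((r_1,t_1),\dots,(r_k,t_k))$.

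For the rest of the paper, $p,q,a_1,\dots,a_n$ are as in the first sentence of \refthm{Main}, and $\rho=\sigma_{q-1}\cdots\sigma_1$. The following is an algebraic version of the isotopy in \cite[Proposition~2.1]{dPP:Twisting}, which in turn extends isotopies of Lee and de~Paiva.

\begin{lemma}\label{Lem:Destabilize}
Let $q\leq r<p$ and $\beta\in B_r$. Then $\beta\delta_p^q\in B_p$ and $\beta\rho^{p-r}\delta_r^q\in B_r$ have isotopic closures.
\end{lemma}

\begin{proof}
By iteration, it suffices to treat a braid $\beta\delta_{r+1}^q$ on $r+1$ strands. Since $\delta_{r+1}=\delta_r\sigma_r$, induction on $j$ using \eqref{Eqn:Shift} gives
\[ \delta_{r+1}^j=\delta_r^j\,\sigma_r\sigma_{r-1}\cdots\sigma_{r-j+1} \qquad (1\leq j\leq r). \]
Take $j=q$. The letter $\sigma_r$ now occurs only once in $\beta\delta_{r+1}^q$, so a Markov destabilization deletes it. By \eqref{Eqn:Shift} and the centrality of $\delta_r^r$, what remains is
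\[ \beta\,\delta_r^q\,\sigma_{r-1}\cdots\sigma_{r-q+1}
 =\beta\,\delta_r^q\,(\delta_r^{r-q}\rho\,\delta_r^{q-r})
 =\beta\rho\,\delta_r^q. \qedhere \]
\end{proof}

\section{Hyperbolic parent links}\label{Sec:Parents}

In this section we prove that the parent link is hyperbolic under each of the conditions (a), (b) and (c).

Let $K=T(p,q)$ lie on the Heegaard torus $F$ that splits $S^3$ into solid tori $U$ and $U'$. A meridian $m$ of $U$ meets $K$ in points $z_1,\dots,z_p$, in cyclic order, which are the tops of the strands of $\delta_p^q$. The arc of $K$ leaving $z_{j+q}$ next meets $m$ at $z_j$, with indices taken modulo $p$.

\begin{definition}[The parent link]\label{Def:Parent}
In a thin horizontal annulus crossing $F$ along $m$, choose discs $D_1\subset\dots\subset D_{p-1}$, each in the interior of the next, so that $D_a$ is a regular neighbourhood of the arc of $m$ through $z_1,\dots,z_a$. Let $J_a=\bdy D_a$, oriented so that $\lk(J_a,K)=a$. The \emph{parent link} is
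\[ L=K\cup J_{a_1}\cup\dots\cup J_{a_n}. \]
We write $M$ for its exterior and $D$ for the disc $D_{a_n}$, which contains every $J_{a_i}$.
\end{definition}

Pushing the circles to different heights gives the usual picture of $L$. Thus Dehn filling each $J_{a_i}$ along the slope that inserts $s_i$ positive full twists produces the T-link of \refthm{Main}.

We call $z_1,\dots,z_{a_n}$ the \emph{punctures} of $D$. Two properties are immediate from the definition.
\begin{itemize}
\item[(P1)] The knot $K$ crosses $D$ in the same direction at every puncture. So the linking number of $K$ with a simple closed curve in $D-K$ is, up to sign, the number of punctures that the curve encloses.
\item[(P2)] If $a_n>q$, then an arc of $K$ runs from $z_{q+1}$ to $z_1$ without otherwise meeting $D$.
\end{itemize}

\begin{lemma}\label{Lem:Word}
There is a surjective homomorphism
\[ \phi\colon\pi_1(S^3-K)\to G=\langle x\mid x^p\rangle*\langle y\mid y^q\rangle \]
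that, up to conjugacy, sends a meridian of $K$ to $xy$, the peripheral subgroup onto $\langle xy\rangle$, and $J_a$ to $x^ay^a$.
\end{lemma}

\begin{proof}
The space $S^3-K$ is the union of $U-K$ and $U'-K$ along the annulus $A=F-K$, whose core winds $p$ times around $U$ and $q$ times around $U'$. By van Kampen's theorem, killing $\pi_1(A)$ gives a surjection $\phi$ onto $\ZZ/p*\ZZ/q$. Any path with both ends in $A$ determines an element of this quotient, by joining its ends within $A$ to a base point in $A$.

A small meridian of $K$ consists of a half circle in $U$ and a half circle in $U'$. They determine elements $x\in\ZZ/p$ and $y\in\ZZ/q$, which do not change as the meridian slides along $K$. The meridian normally generates the knot group, so $x$ and $y$ generate their respective factors. The peripheral subgroup is generated by the meridian and the core of $A$, so its image is $\langle xy\rangle$.

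Finally, the arc $J_a\cap U$ is homotopic in $D_a-K$ to $a$ of the half circles in $U$, joined by arcs in $A$. Hence it gives $x^a$. In the same way, $J_a\cap U'$ gives $y^a$.
\end{proof}

\begin{lemma}\label{Lem:Roots}
Let $1<a<p$.
\begin{enumerate}
\item If $c$ is a loop in $S^3-K$ and $\phi(J_a)$ is conjugate to $\phi(c)^k$ with $|k|\geq 2$, then $q$ divides $\lk(c,K)$.
\item No tubular neighbourhood of $K$ contains $J_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lk(c,K)=\ell$, then $c$ is homologous to $\ell$ meridians. So $\phi(c)$ projects to $x^\ell$ and $y^\ell$ in the two factors of $G$.

For (1), recall that cyclically reduced length in a free product is a conjugacy invariant \cite[Section~IV.1]{LyndonSchupp}. If this length were at least two for $\phi(c)$, it would be at least four for $\phi(c)^k$. But for $x^ay^a$ it is at most two. So $\phi(c)$ is conjugate into a factor, and the factor is $\langle x\rangle$ because $x^a\neq 1$. Therefore $y^\ell=1$.

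For (2), suppose otherwise. Then $x^ay^a$ is conjugate to $(xy)^k$ for some $k$. Projecting to the factors gives $k\equiv a \pmod{pq}$. Since $1<a<pq-1$, we have $|k|\geq 2$. Now (1), applied to a meridian $c$, says that $q$ divides $1$, which is false.
\end{proof}

Next we put tori in good position with respect to $D$. Recall that if a torus in $S^3$ compresses to one side, then that side is a solid torus.

\begin{lemma}\label{Lem:Position}
The manifold $M$ is irreducible. If $T$ is an incompressible torus in $M$, then the side $V$ of $T$ in $S^3$ that contains $K$ is a solid torus. After an isotopy of $T$ in $S^3-L$, the set $T\cap D$ is a nonempty union of meridians of $V$, all enclosing the same number $b\geq 1$ of punctures, and the innermost ones bound meridian discs of $V$ in $D$.
\end{lemma}

\begin{proof}
Every $J_{a_i}$ has nonzero linking number with $K$, so $L$ is not split and $M$ is irreducible. Isotope $T$ to meet $D$ transversely in as few circles as possible.

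Since $a_n\geq 2$, the surface $F-(K\cup D)$ is a union of open discs. They cut $S^3-(K\cup D)$ into two pieces, which deformation retract to the cores of $U$ and $U'$. So $\pi_1(S^3-(K\cup D))$ is free, and contains no $\ZZ^2$. As $T$ is $\pi_1$-injective in $S^3-L$, it must meet $D$.

A circle of $T\cap D$ that encloses no puncture encloses no $J_{a_i}$ either. An innermost such circle could be removed by an isotopy, since $T$ is incompressible and $M$ is irreducible. Thus every circle encloses a puncture. By (P1) it links $K$, so it is essential on $T$. The circles are therefore parallel on $T$, and by (P1) again they all enclose the same number $b$ of punctures.

An innermost circle bounds a disc in $D$ whose interior misses $T$ and meets $K$. This disc compresses $T$ in $V$. So $V$ is a solid torus, and the disc is a meridian disc.
\end{proof}

A torus is \emph{essential} if it is incompressible and not boundary parallel.

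\begin{proposition}\label{Prop:Tori}
If $M$ contains an essential torus, then $a_n>q$, and $q$ divides every $a_i$ that is greater than $q$.
\end{proposition}

\begin{proof}
Let $T$ be an essential torus, take $V$ and $b$ as in \reflem{Position}, and let $W$ be the other side of $T$. The winding number of $K$ in $V$ is $b\neq 0$, so $T$ is incompressible in $V-K$.

Suppose $W$ is not a solid torus. Then $T$ is incompressible in $S^3-K$. Every incompressible torus in a torus knot exterior is boundary parallel (see for example~\cite{Tsau}), so $V$ is a tubular neighbourhood of $K$. By \reflem{Roots}(2) it contains no $J_{a_i}$. Then $T$ is boundary parallel in $M$, a contradiction.

So $W$ is a solid torus. The meridians of $V$ are isotopic in $W$ to its core $c$, which we orient so that $\lk(c,K)=b$. Any $J_{a_i}$ lying in $W$ is homotopic there to a power of $c$. Comparing linking numbers with $K$, we find:
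\begin{equation}\label{Eqn:Power}
\text{if $J_{a_i}\subset W$, then $b$ divides $a_i$ and $J_{a_i}\simeq c^{\,a_i/b}$ in $W$.}
\end{equation}
Since $T$ is incompressible, $W$ contains at least one $J_{a_i}$. Let $a$ be the largest $a_i$ for which this happens.

\smallskip
\textbf{Case 1: $a=b$.}
By \eqref{Eqn:Power}, $J_a$ is the only component of $L$ in $W$. The disc $D_a$ meets $T$, since its boundary is in $W$ and its punctures are in $V$. Each circle of $T\cap D_a$ encloses all $a$ of these punctures, so the circles are nested. The outermost one is a meridian of $V$ that cobounds an annulus in $W$ with $J_a$. Hence $J_a$ is a core of $W$, and $T$ is boundary parallel, a contradiction.

\smallskip
\textbf{Case 2: $a\geq 2b$.}
By \eqref{Eqn:Power} and \reflem{Roots}(1), $q$ divides $b$. In particular, $a_n\geq a>q$.

We claim that no circle of $T\cap D$ encloses both $z_1$ and $z_{q+1}$. Every circle encloses the same $b$ punctures as an innermost disc within it. So if the claim fails, some innermost disc $E$ contains $z_1$ and $z_{q+1}$. Each of $z_1,\dots,z_a$ is enclosed by a circle, because $T$ separates it from $J_a$. As $a>b$, there is a second innermost disc $E'$. Close up the arc of (P2) by an arc in $E$. The resulting loop in $V$ has intersection number $\pm1$ with $E$, by (P1), and misses $E'$. This is impossible, as both are meridian discs of $V$. The claim follows.

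If $a_i>q$, then $J_{a_i}$ encloses $z_1$ and $z_{q+1}$, so by the claim no circle of $T\cap D$ encloses $J_{a_i}$. All such $J_{a_i}$ therefore lie in the outermost component of $D-T$, and hence on the same side of $T$. One of them is $J_a$, so that side is $W$. By \eqref{Eqn:Power}, every $a_i>q$ is divisible by $b$, and hence by $q$.
\end{proof}

\begin{proposition}\label{Prop:Seifert}
If some $a_i$ is not divisible by $q$, then $M$ is not Seifert fibered.
\end{proposition}

\begin{proof}
Suppose that it is. Since $S^3$ contains no Klein bottle, the base is orientable, and a regular fiber $h$ is central in $\pi_1(M)$. The group $\pi_1(M)$ surjects onto $\pi_1(S^3-K)$, and $G$ has trivial centre, so $\phi(h)=1$.

A fiber on $\bdy N(J_{a_i})$ is homotopic in $S^3-K$ to $J_{a_i}^k$ for some $k$. Since $x^{a_i}$ and $y^{a_i}$ are both nontrivial, $x^{a_i}y^{a_i}$ has infinite order, and so $k=0$. Thus $h$ is null-homotopic in $S^3-K$. But $h$ is also represented by an essential curve on $\bdy N(K)$. This contradicts the fact that $K$ is knotted.
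\end{proof}

We use Thurston's hyperbolization theorem~\cite{Thurston:Bulletin} in the following standard form: \emph{an irreducible link exterior with no essential torus is either Seifert fibered or hyperbolic.} (Such an exterior is Seifert fibered as soon as it contains an essential disc or annulus; see \cite[Section~1.2]{Hatcher}.)

\begin{theorem}\label{Thm:ParentHyperbolic}
If one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} holds, then $L$ is hyperbolic.
\end{theorem}

\begin{proof}
The exterior $M$ is irreducible by \reflem{Position}. Each of the three conditions contradicts the conclusion of \refprop{Tori}, so $M$ has no essential torus. Each also provides an $a_i$ that is not divisible by $q$; under (a) or (b), take $a_1$. So $M$ is not Seifert fibered, by \refprop{Seifert}.
\end{proof}

\section{Torus and satellite T-links, and the classification}\label{Sec:Classification}

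In this section we treat the remaining parameters, and then deduce the main theorem.

\begin{proposition}\label{Prop:NonHyperbolic}
Suppose that \textup{(a)}, \textup{(b)} and \textup{(c)} all fail. Then for all $s_1,\dots,s_n\geq 1$, the knot
$K'=T((a_1,a_1s_1),\dots,(a_n,a_ns_n),(p,q))$
is a torus knot or a satellite knot.
\end{proposition}

\begin{proof}
By hypothesis $a_n=dq$ for some integer $d\geq 1$, and each $a_i>q$ has the form $d_iq$. By \reflem{Destabilize}, $K'$ is the closure of
\begin{equation}\label{Eqn:Braid}
\delta_{a_1}^{a_1s_1}\cdots\delta_{a_n}^{a_ns_n}\,\rho^{\,p-dq}\,\delta_{dq}^{\,q}\in B_{dq}.
\end{equation}
If $d=1$, then $n=1$ because (b) fails. Both $\delta_q^q$ and $\rho^q$ are the full twist on $q$ strands, so the braid is $\rho^{p+qs_1}$. Its closure is a torus knot.

Now let $d\geq 2$. Gather the strands into $d$ tubes of $q$ consecutive strands each. Every factor of \eqref{Eqn:Braid} respects the tubes. The braid $\rho$ and the twists on $a_i\leq q$ strands take place inside the first tube. A full twist on $d_iq$ strands performs a full twist on the first $d_i$ tubes. The braid $\delta_{dq}^{\,q}$ carries the first tube across all the others. So $K'$ lies, with winding number $q$, in a solid torus $N$ whose core $C$ is the closure of
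\[ \Big(\prod_{a_i>q}\delta_{d_i}^{d_is_i}\Big)\,\delta_d\in B_d. \]
A knot that is the closure of a positive braid with $d$ strands and $e$ crossings has genus $(e-d+1)/2$, by Stallings~\cite{Stallings}. Here $e>d-1$, so $C$ is knotted and $\bdy N$ is incompressible to the outside. Since the winding number is $q\geq 2$, the torus $\bdy N$ is neither compressible nor boundary parallel in $N-K'$. Thus $K'$ is a satellite knot.
\end{proof}

Thurston's hyperbolic Dehn filling theorem~\cite{Thurston:Notes} says that \emph{each component of a hyperbolic link has a finite set of slopes such that every filling of some of the components that avoids these slopes is hyperbolic.}

\begin{proof}[Proof of \refthm{Main}]
If one of (a), (b), (c) holds, then $L$ is hyperbolic by \refthm{ParentHyperbolic}. Distinct values of $s_i$ give distinct slopes on $J_{a_i}$, so there is a $B$ such that the T-link is hyperbolic whenever all $s_i\geq B$. If none of them holds, then by \refprop{NonHyperbolic} the T-link is never hyperbolic, and we may take $B=1$.
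\end{proof}

\begin{corollary}\label{Cor:Parents}
The parent link $L$ is hyperbolic if and only if one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds.
\end{corollary}

\begin{proof}
One direction is \refthm{ParentHyperbolic}. Conversely, if $L$ is hyperbolic, then so are the T-links with all $s_i$ large. By \refprop{NonHyperbolic}, one of the conditions holds.
\end{proof}

\end{document}
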